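\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Danielewski-Fieseler surfaces without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short algebraic proofs of Dubouloz's classification of
Danielewski-Fieseler surfaces by labelled rooted trees, and of his theorem
that the Makar-Limanov invariant of a Danielewski surface is trivial exactly
when its tree is a comb. Gizatullin's theorem on boundary divisors is replaced
by a count of the roots of one polynomial in a finite tree of $x$-adic discs.
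The argument works over any field of characteristic zero.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic zero and let $P\in k[y]$ have distinct
roots $a_1,\ldots,a_n$, all in $k$, with $n\geq2$. The surface $x^mz=P(y)$ is
a union of $n$ affine planes, with coordinates $x$ and $(y-a_i)/x^m$.
Danielewski \cite{Dan} built his counterexample to cancellation on a covering
of this kind, and Fieseler \cite{Fie} extended the description to other
surfaces with an additive group action. One can record the covering by the
$n$ disjoint ``discs'' $a_i+x^mk[x]$. Allowing arbitrary disjoint discs leads,
as we shall see, to the following class, introduced by Dubouloz \cite{Dub}.
Here and below, $A$ is either $k[x]$ or a discrete valuation ring with
uniformizer $x$ and residue field $k$, and $X=\Spec A$.

\begin{defn}
A \emph{Danielewski-Fieseler surface} (DFS) is an integral affine $X$-scheme
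$S=\Spec B$ of finite type such that $B_x$ is a polynomial ring in one variable
over $A_x$, and the scheme $\{x=0\}$ is a nonempty disjoint union of copies of
$\ba^1_k$. For $A=k[x]$ it is called a \emph{Danielewski surface}.
\end{defn}

Dubouloz attaches a DFS $S(\gamma)$ to each labelled rooted tree $\gamma$. He
shows that these trees classify DFS's together with their birational morphisms
\cite[Theorems 3.2 and 3.10]{Dub}. He then reads off from $\gamma$ whether the
\emph{Makar-Limanov invariant} $\ML(S(\gamma))$ is trivial
\cite[Theorem 5.4]{Dub}. This invariant is the intersection of the kernels of
all locally nilpotent $k$-derivations of the coordinate ring. Call $\gamma$ a
\emph{comb} if no vertex has two children which are not leaves. We prove his
criterion, stated in \cite{Dub} for algebraically closed $k$, in the following
form.

\begin{thm}\label{thm:main}
Let $S(\gamma)$ be a Danielewski surface over a field $k$ of characteristic
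zero. Then $\ML(S(\gamma))=k$ if $\gamma$ is a comb, and
$\ML(S(\gamma))=k[x]$ otherwise.
\end{thm}

The proof in \cite{Dub} constructs a minimal completion of $S(\gamma)$. It then
applies the theorem of Gizatullin \cite{Giz}, Bertin \cite{Ber} and Dubouloz
\cite{DubC} which relates the triviality of $\ML$ to the boundary being a
chain, and that theorem carries the difficulty. Explicit equations for combs
\cite[Example 5.5]{Dub}, \cite{DubE} give another approach to the first
assertion. For the second, algebraic proofs are known for special families,
such as the hypersurfaces of Makar-Limanov \cite{ML} and Poloni \cite{Pol}.
For general trees, we know of no earlier proof which avoids completions.

Our argument is as follows. Suppose that a locally nilpotent derivation moves
$x$, and let $f$ be a nonconstant element of its kernel. The conjugates of $y$
over $k(x,f)$ all lie in the leaves of $\gamma$, viewed as discs. Counting them
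gives the lowest term of $f$ at each vertex. If some vertex had two children
which are not leaves, this term would produce a polynomial in one variable with
two values taken only at critical points, which is impossible. Besides
elementary commutative algebra, we use only the existence of local slices
(\ref{slice}).

The paper has three sections. Section 1 identifies labelled trees with families
of discs. Section 2 derives the classification (Theorems \ref{thm:cat} and
\ref{thm:iso}) without torsors or cocycles. Section 3 proves Theorem
\ref{thm:main}. The separate result of \cite{Dub} on cyclic quotients is not
treated here.

\section{Preliminaries on trees and discs}

\subsection{Labelled rooted trees}

We first recall the definitions of \cite[\S1]{Dub}. In a finite rooted tree,
$m_e$ denotes the level of a vertex $e$, the root being at level $0$. We count
$e$ among its own ancestors and descendants, and we write $e\wedge e'$ for the
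common ancestor of $e$ and $e'$ of largest level.

\begin{defn}
A \emph{labelled tree} $\gamma$ is a finite rooted tree with an element
$\sigma_\ell\in A$ for each leaf $\ell$, such that
$\ord_x(\sigma_\ell-\sigma_{\ell'})=m_{\ell\wedge\ell'}$ for $\ell\neq\ell'$.
A \emph{morphism} $\tau:\gamma'\to\gamma$ is an order-preserving map with three
properties. It sends maximal chains onto maximal chains. Each of its fibers
with more than one element is the set of descendants of a vertex. Finally,
$\sigma_{\ell'}\equiv\sigma_{\tau(\ell')}$ modulo $x^{m_{\tau(\ell')}}$ for
every leaf $\ell'$ of $\gamma'$.
\end{defn}

\subsection{Trees of discs}

A \emph{disc} of level $m\geq0$ is a subset $\sigma+x^mA$ of $A$. Two discs are
nested or disjoint. The discs form an infinite tree rooted in $A$ (compare
\cite[Ch.~II]{Ser}), in which the children of $\sigma+x^mA$ are the discs
$\sigma+ax^m+x^{m+1}A$, one for each class of $a$ in $k$.

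Given a labelled tree, send the ancestor of level $i$ of a leaf $\ell$ to the
disc $\sigma_\ell+x^iA$. The condition on the labels says that this map is well
defined and injective. So, up to isomorphism, \emph{a labelled tree is a finite
nonempty set of disjoint discs, its leaves, together with all the discs
containing one of them}. We adopt this description from now on, and we choose
a point $\sigma_e$ in each disc $e$.

\begin{lem}\label{lem:mor}
There is a morphism $\gamma'\to\gamma$ if and only if each leaf of $\gamma'$ is
contained in a leaf of $\gamma$. It is then unique.
\end{lem}

\begin{proof}
Let $\tau$ be a morphism and $\ell=\tau(\ell')$, where $\ell'$ is a leaf. Along
the chain ending in $\ell'$, the map $\tau$ is injective up to some vertex and
constant afterwards. Hence $m_{\ell'}\geq m_\ell$, and level $i$ goes to level
$\min(i,m_\ell)$. The congruence on labels gives $\ell'\subset\ell$. Thus
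$\tau$ sends each vertex to the smallest vertex of $\gamma$ containing it.

Conversely, if the inclusions hold, every vertex of $\gamma'$ is a vertex of
$\gamma$ or lies in a leaf of $\gamma$. The same rule then defines a morphism.
\end{proof}

\subsection{Equivalence of labelled trees}

Let $e$ be the smallest disc containing all the leaves of $\gamma$. Their
images under $u\mapsto(u-\sigma_e)/x^{m_e}$ are the leaves of an
\emph{essential tree} of $\gamma$. Two labelled trees are \emph{equivalent} if
a map $u\mapsto\alpha u+\beta$, with $\alpha\in A^*$ and $\beta\in A$, carries
an essential tree of one onto an essential tree of the other. This is the
equivalence of \cite[\S1.5]{Dub}, written in terms of discs.

\section{Danielewski-Fieseler surfaces and labelled trees}

A \emph{relative} DFS is a DFS $\Spec B$ together with an element $y\in B$ such
that $B_x=A_x[y]$. Equivalently, one is given an $X$-morphism to $\ba^1_X$
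which is an isomorphism off $x=0$. Every DFS has such a $y$: multiply a
variable of $B_x$ by a power of $x$. Morphisms of relative DFS's are morphisms
over $\ba^1_X$, that is, inclusions between the corresponding subrings of
$A_x[y]$. The \emph{coordinate} of a disc $e$ is
\[
t_e=(y-\sigma_e)/x^{m_e}.
\]
Since $t_e=x^{-m_e}(\sigma_{e'}-\sigma_e)+x^{m_{e'}-m_e}t_{e'}$, we have
\begin{equation}\label{eq:incl}
t_e\in A[t_{e'}]\iff e'\subset e.
\end{equation}

\subsection{The tree of a surface}

The charts below go back to Fieseler \cite{Fie}.

\begin{prop}\label{prop:charts}
Let $S=\Spec B$ be a relative DFS and $C$ a component of $\{x=0\}$. There is a
unique disc $e=e(C)$ such that $t_e$ is regular at the generic point of $C$ and
nonconstant on $C$. The open set $U_C=\{x\neq0\}\cup C$ equals $\Spec A[t_e]$,
and distinct components give disjoint discs.
\end{prop}

\begin{proof}
Put $D=\Gamma(U_C,\mathcal O_S)\subset A_x[y]$. The ideal sheaf of $C$ in $U_C$
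is generated by $x$. So if $t_e\in D$ is constant on $C$, then $(t_e-a)/x\in D$
for some $a\in A$, and we may pass to a child of $e$. Start from the root, with
coordinate $y$. To see that the process stops, take $b=P(y)/x^N\in B$
nonconstant on $C$, with $P\in A[Y]$. If we reached a disc $e$ of level $N+1$,
we would have $b\equiv P(\sigma_e)/x^N$ modulo $xD$. As $D\cap A_x=A$, this
would make $b$ constant on $C$.

Thus some $t=t_e\in D$ is nonconstant on $C$, hence transcendental over $k$
there. If $Q\in A[T]$, $r>0$, and $Q(t)/x^r$ is regular at the generic point of
$C$, then $Q(t)$ vanishes on $C$, so $x$ divides $Q$. Therefore an element of
$A_x[y]$ is regular at that point only if it lies in $A[t]$. This gives
$D=A[t]$. By \eqref{eq:incl} it also gives uniqueness, since the coordinate of
a disc strictly containing $e$ is constant on $C$.

We obtain morphisms $U_C\to\Spec A[t]\to S$. The second sends $\{x=0\}$ into
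$C$, because an element of $B$ vanishing on $C$ lies in $xD$. So it takes values
in $U_C$. The two morphisms are mutually inverse, as they are so on the dense
open set $x\neq0$.

Finally, if $e(C)\subset e(C')$, then $U_C\to S$ factors through $U_{C'}$ by
\eqref{eq:incl}, and so $C=C'$.
\end{proof}

The discs $e(C)$ are the leaves of a labelled tree $\gamma$, \emph{the tree of}
$S$. Since the $U_C$ cover $S$, we get
\begin{equation}\label{eq:B}
B=B(\gamma):=\bigcap_{\ell\text{ leaf of }\gamma}A[t_\ell].
\end{equation}
A morphism from the spectrum of a local ring factors through any open set
containing the image of the closed point. Hence
\begin{equation}\label{eq:local}
\parbox{0.8\textwidth}{every $A$-homomorphism from $B$ to a local ring extends
to $A[t_\ell]$ for some leaf $\ell$.}
\end{equation}

\subsection{The surface of a tree}

The next construction is an affine modification \cite{KZ}; compare
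\cite[\S4]{Dub}.

\begin{prop}\label{prop:exist}
Every labelled tree is the tree of a relative DFS.
\end{prop}

\begin{proof}
The tree with one vertex belongs to $\ba^1_X$. So it suffices to start from a
relative DFS $\Spec B$ and attach to one leaf $e$ the children with coordinates
$(t-a_i)/x$. Here $t=t_e$, and $a_1,\ldots,a_r\in A$ are distinct modulo $x$.
Put $P=\prod_i(t-a_i)$. Choose $p\in B$ whose image in
$B/xB=\prod_\ell k[t_\ell]$ is $P$ in the factor $e$ and $0$ in the others.

The morphism $\Spec B[p/x]\to\Spec B$ is an isomorphism over the charts
$\Spec A[t_\ell]$ with $\ell\neq e$. Over $\Spec A[t]$ its source is the
spectrum of $A[t,P/x]=A[t,z]/(xz-P)$. There, $\{x=0\}$ is the disjoint union of
the $r$ affine lines $t=a_i$. Along the $i$-th line, the function
$(t-a_i)/x=z/\prod_{j\neq i}(t-a_j)$ is regular and nonconstant. Hence
$\Spec B[p/x]$ is a relative DFS with the required tree.
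\end{proof}

Thus $S(\gamma)=\Spec B(\gamma)$ is a relative DFS with tree $\gamma$. It is
glued from the $\Spec A[t_\ell]$ by the relations
$\sigma_\ell+x^{m_\ell}t_\ell=y$, so it is the surface denoted $S(\gamma)$ in
\cite{Dub}.

\subsection{Morphisms and isomorphism classes}

\begin{thm}\label{thm:cat}
The assignment $\gamma\mapsto S(\gamma)$ is an equivalence from the category of
labelled trees to the category of relative DFS's.
\end{thm}

\begin{proof}
Every relative DFS is of the form $S(\gamma)$ by \eqref{eq:B}. In both
categories there is at most one morphism from a given object to another. By
Lemma \ref{lem:mor}, it remains to show that $B(\gamma)\subset B(\gamma')$ if
and only if each leaf $\ell'$ of $\gamma'$ lies in a leaf of $\gamma$. The
``if'' part follows from \eqref{eq:incl}. Conversely, apply \eqref{eq:local} to
the inclusion $B(\gamma)\subset A[t_{\ell'}]_{(x)}$. For some leaf $\ell$ we get
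$t_\ell\in A[t_{\ell'}]_{(x)}\cap A_x[y]=A[t_{\ell'}]$, that is,
$\ell'\subset\ell$.
\end{proof}

\begin{thm}\label{thm:iso}
The surfaces $S(\gamma)$ and $S(\gamma')$ are $X$-isomorphic if and only if
$\gamma$ and $\gamma'$ are equivalent.
\end{thm}

\begin{proof}
Let $e$ be the smallest disc containing the leaves of $\gamma$. Replacing $y$ by
$t_e$ turns $\gamma$ into its essential tree and leaves the ring \eqref{eq:B}
unchanged. So we may assume that this disc is $A$ for both trees. If
$u\mapsto\alpha u+\beta$ carries $\gamma'$ onto $\gamma$, the substitution
$y=\alpha y'+\beta$ matches the rings in \eqref{eq:B} and gives an isomorphism.

Conversely, an $X$-isomorphism is given by a substitution $y=\alpha y'+\beta$
with $\alpha\in A_x^*$ and $\beta\in A_x$, and it matches the open sets $U_C$.
The disc $e(C)$ is the set of values of $y$ on the sections of $U_C\to X$.
Hence $u\mapsto\alpha u+\beta$ carries the leaves of $\gamma'$ onto those of
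$\gamma$. On both sides, $A$ is the smallest coset $b+x^mA$, with $b\in A_x$ and
$m\in\mathbb Z$, which contains all the leaves. Therefore $\alpha A+\beta=A$,
that is, $\alpha\in A^*$ and $\beta\in A$.
\end{proof}

\section{Danielewski surfaces}

From now on $A=k[x]$ and $B=B(\gamma)\subset k[x^{\pm1},y]$. For large $M$, the
derivation $x^M\partial/\partial y$ preserves every $k[x,t_\ell]$, hence
preserves $B$. It is locally nilpotent with kernel $k[x]$, so
$\ML(S(\gamma))\subset k[x]$. A derivation $\partial$ with $\partial x\neq0$
kills no nonconstant element of $k[x]$. Theorem \ref{thm:main} therefore amounts
to the following statement: \emph{$B$ has a locally nilpotent derivation with
$\partial x\neq0$ if and only if $\gamma$ is a comb}. The two implications are
Propositions \ref{prop:nec} and \ref{prop:suf}.

\subsection{Derivations which move $x$}

\begin{para}\label{slice}
We use the local slice construction \cite[Ch.~1]{Fre}. Let $\partial$ be a
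nonzero locally nilpotent derivation of a $k$-domain $E$, and let $F$ be the
fraction field of its kernel. Then there is $s\in E$, transcendental over $F$,
such that $E\subset F[s]$. Moreover $E\cap F=\ker\partial$.
\end{para}

Passing to an extreme homogeneous component of a derivation, as we do next, is
the technique of Rentschler \cite{Ren} and Makar-Limanov \cite{ML}. The lemma is
an elementary counterpart of the condition found by Flenner and Zaidenberg
\cite{FZ} for $\mathbb C^*$-surfaces, that the fractional part of a certain
divisor be supported in at most one point.

\begin{lem}\label{lem:low}
Let $\partial$ be a nonzero $k$-derivation of $k[x^{\pm1},t]$, some power of
which kills $x$ and $x^mt$ for some integer $m$. Suppose that $\partial$ kills
an element of $x^{-N}\bigl(g(t)+xk[x,t]\bigr)$, where $N>0$ and $g\in k[t]$ is
nonconstant. Then at most one root of $g$ in $k$ has multiplicity less than $N$.
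\end{lem}

\begin{proof}
Grade the ring by $\deg x=1$ and $\deg t=0$. The derivation $\partial$ is a
finite sum of homogeneous derivations; let $\delta\neq0$ be the one of lowest
degree. If $\partial^nb=0$, then $\delta^n$ kills the lowest term of $b$. So
$\delta$ kills $c=x^{-N}g(t)$, and the subalgebra $E$ of elements killed by a
power of $\delta$ contains $x$ and $x^mt$.

Applying (\ref{slice}) to $\delta|_E$, we get $k(x,t)=F(s)$, with $x\in F[s]$
and
\[
g(t)=cx^N,\qquad c\in F^*.
\]
Hence $t$ is integral over $F[s]$, so it is a polynomial in $s$. Its degree $d$
is positive, for otherwise both $t$ and $x$ would be algebraic over $F$.

Let $a$ be a root of $g$ of multiplicity $n<N$, and let $s_0\in\bar F$ be a zero
of $t-a$ of order $r$. Then $nr=N\ord_{s_0}x$ is a positive multiple of $N$, so
$r\geq2$. Thus $dt/ds$ vanishes at $s_0$ to order $r-1\geq r/2$. Summing over
$s_0$, the root $a$ accounts for at least $d/2$ zeros of $dt/ds$. This
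polynomial has only $d-1$ zeros, so there is at most one such $a$.
\end{proof}

\begin{prop}\label{prop:nec}
If $B$ has a locally nilpotent derivation $\partial$ with $\partial x\neq0$,
then $\gamma$ is a comb.
\end{prop}

\begin{proof}
Write $B\subset F[s]$ as in (\ref{slice}). The field $F$ has transcendence
degree one over $k$, so it is algebraic over $k(f)$ for some $f\in\ker\partial$.
Since $x$ is a nonconstant polynomial in $s$, the elements $x$ and $f$ are
algebraically independent, and $B$ is integral over $k(f)[x]$.

\smallskip
\emph{Step 1: the conjugates of $y$ lie in the leaves.}
Write $f=P(y)$ with $P\in k[x^{\pm1}][Y]$, of degree $d\geq1$. The polynomial
$P(Y)-f$ is monic and linear in $-f$, hence irreducible over $k(x,f)$. So over an
algebraic closure $\Omega$ of $k(x,y)$,
\[
P(Y)-f=c\prod_{j=1}^d(Y-\eta_j),\qquad c\in k[x^{\pm1}],
\]
where the $\eta_j$ are the images of $y$ under the $k(x,f)$-embeddings
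$k(x,y)\to\Omega$. Extend the $x$-adic valuation of $k(f)(x)$ to a valuation
$\nu$ of $\Omega$. By integrality, each of these embeddings sends $B$ into the
valuation ring of $\nu$. By \eqref{eq:local}, there is for each $j$ a leaf
$\ell_j$ with $\nu(\eta_j-\sigma_{\ell_j})\geq m_{\ell_j}$. Consequently, for
every vertex $e$ of $\gamma$,
\[
\min\bigl(m_e,\nu(\eta_j-\sigma_e)\bigr)=m_{e\wedge\ell_j}.
\]

\smallskip
\emph{Step 2: counting the conjugates.}
Let $n_e$ be the number of $j$ with $\ell_j\subset e$. Let $N_e$ be the least
integer $N\geq0$ with $x^Nf\in k[x,t_e]$; it is zero when $e$ is a leaf.
Consider the identity
\begin{equation}\label{eq:fact}
P(\sigma_e+x^{m_e}T)-f=c\prod_{j=1}^d\bigl(x^{m_e}T-(\eta_j-\sigma_e)\bigr).
\end{equation}
On the left, the least valuation of a coefficient is $-N_e$, because $f$ is a
unit whose residue is transcendental over $k$. By Gauss's lemma,
$-N_e=\nu(c)+\sum_jm_{e\wedge\ell_j}$. When $e$ is replaced by a child $e'$, the
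$j$-th term increases by one if $\ell_j\subset e'$, and is unchanged otherwise.
Hence
\begin{equation}\label{eq:jensen}
N_e=N_{e'}+n_{e'}\qquad\text{for every child $e'$ of $e$.}
\end{equation}

We claim that all the $n_e$ are positive. At the root, $n_e=d>0$. Suppose that
$n_e>0$ and that $e$ is not a leaf. Then $n_{e'}>0$ for some child $e'$, so
$N_e>0$. If another child $e''$ had $n_{e''}=0$, the same would hold for all its
descendants. Following \eqref{eq:jensen} from $e$ through $e''$ to a leaf would
then give $N_e=0$. This proves the claim by induction on the level. By
\eqref{eq:jensen}, $N_e>0$ whenever $e$ is not a leaf, and so
\begin{equation}\label{eq:ineq}
0<n_{e'}<N_e\qquad\text{for every child $e'$ of $e$ which is not a leaf.}
\end{equation}

\smallskip
\emph{Step 3: the lowest term of $f$.}
Let $e$ be a vertex which is not a leaf, and write its children as
$e'=\sigma_e+a_{e'}x^{m_e}+x^{m_e+1}A$, with distinct $a_{e'}\in k$. Write
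$x^{N_e}f\equiv g(t_e)$ modulo $xk[x,t_e]$, with $g\in k[T]$. Multiply
\eqref{eq:fact} by $x^{N_e}$ and reduce modulo the maximal ideal of $\nu$. Since
$N_e>0$, the left side becomes $g(T)$. On the right, the $j$-th factor divided
by $x^{m_{e\wedge\ell_j}}$ reduces to $T-a_{e'}$ if $\ell_j\subset e'$, and to a
nonzero constant if $\ell_j\not\subset e$. Therefore $g$ is a nonzero constant
multiple of
\[
\prod_{e'}(T-a_{e'})^{n_{e'}}.
\]
The derivation $\partial$ extends to $B_x=k[x^{\pm1},t_e]$. A power of it kills
$x$ and $x^{m_e}t_e=y-\sigma_e$, since both lie in $B$. By Lemma \ref{lem:low}
and \eqref{eq:ineq}, at most one child of $e$ is not a leaf.
\end{proof}

\subsection{Danielewski surfaces defined by combs}

Up to normalization, the functions $y_j$ below are the coordinates in Dubouloz's
equations for combs \cite[Example 5.5]{Dub}, \cite{DubE}. We do not need the
equations, because inverting the recursion displays a cylinder in $S(\gamma)$.

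\begin{prop}\label{prop:suf}
If $\gamma$ is a comb, then $B$ has a locally nilpotent derivation $\partial$
with $\partial x\neq0$.
\end{prop}

\begin{proof}
If $\gamma$ has a single vertex, then $B=k[x,y]$ and we take
$\partial/\partial x$. Otherwise the vertices which are not leaves form a chain
$e_0\supset\cdots\supset e_{h-1}$, with $h\geq1$. Choose a child $e_h$ of
$e_{h-1}$. After replacing $y$ by $y-\sigma_{e_h}$, we have $e_j=x^jA$, with
coordinate $t_j=y/x^j$. The leaves other than $e_h$ have coordinates
$(t_j-a)/x$, where $0\leq j<h$ and $a$ runs through a finite, possibly empty,
set $\Lambda_j\subset k^*$.

Put $R_j(T)=\prod_{a\in\Lambda_j}(1-T/a)$, $u_0=x$ and $y_0=y$. For $0\leq j<h$,
define $u_{j+1}$ and $y_{j+1}$ by
\begin{equation}\label{eq:rec}
u_j=u_{j+1}R_j(y_j),\qquad y_j=u_{j+1}y_{j+1}.
\end{equation}
Each pair $(u_j,y_j)$ generates the field $k(x,y)$. Let $s=u_h$ and $f=y_h$. By
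descending induction, all the $u_j$ and $y_j$ lie in the polynomial ring
$k[s,f]$. With $Q_j=\prod_{i<j}R_i(y_i)=x/u_j$, we also have
\[
y_j=y_{j-1}Q_j/x=t_jQ_1\cdots Q_j.
\]
In particular $y_j\in k[x^{\pm1},y]$ for all $j$. Since $R_i(0)=1$, any ring
$O$ with $k[x]\subset O\subset k(x,y)$ satisfies
\begin{equation}\label{eq:cong}
y_0,\ldots,y_{j-1}\in xO\ \Longrightarrow\ y_j\in t_j(1+xO).
\end{equation}

\smallskip
\emph{All the $y_i$ belong to $B$.}
Let $\ell$ be a leaf, $O=k[x,t_\ell]$, and $j$ the largest index with
$\ell\subset e_j$. Then $t_j\in O$, and $t_i\in xO$ for $i<j$. By
\eqref{eq:cong} and induction, $y_i\in xO$ for $i<j$, and $y_j\in t_j+xO$. If
$j<h$, then $t_j\equiv a$ modulo $xO$ for some $a\in\Lambda_j$, so
$R_j(y_j)\in xO$. For $i>j$ this is a factor of $Q_i$, so
$y_i=y_{i-1}Q_i/x\in O$ by induction. Thus every $y_i$ lies in every
$k[x,t_\ell]$.

\smallskip
\emph{The ring $B$ is contained in $k[s,f]$.}
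As $B\subset k[s,f]_x$, it suffices to show that $B\subset O$, where $O$ is the
localization of $k[s,f]$ at a prime factor $p$ of $x$. Let $j$ be the largest
index such that $p$ divides $u_j$. For $i<j$, \eqref{eq:rec} shows that $p$
divides $u_{i+1}$ and $y_i$, so $R_i(y_i)$ is a unit of $O$. Hence
$u_0,\ldots,u_j$ all generate the ideal $xO$, and $y_i\in xO$ for $i<j$. The
elements of $1+xO$ are units, so \eqref{eq:cong} gives $t_j\in y_j+xO$.

If $j=h$, then $B\subset k[x,t_h]\subset O$. If $j<h$, then $u_{j+1}$ is a unit
and
\[
R_j(t_j)\equiv R_j(y_j)=u_j/u_{j+1}\equiv0\pmod{xO}.
\]
At most one of the factors $t_j-a$, $a\in\Lambda_j$, is a nonunit of $O$. So
$(t_j-a)/x\in O$ for some $a\in\Lambda_j$, and again $B\subset O$ by
\eqref{eq:B}.

\smallskip
Since $f\in B$ and $s=y_{h-1}/f$, we conclude that
$B\subset k[s,f]\subset B_f$. As $B$ is finitely generated, the locally
nilpotent derivation $\partial=f^M\partial/\partial s$ of $k[s,f]$ preserves $B$
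for large $M$. Finally, $x=sQ_h$ is a nonzero multiple of $s$ in $k[s,f]$, so
$\partial x\neq0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{example}
The tree of the surface $x^mz=P(y)$ of the introduction, where $m\geq1$, has the
leaves $a_i+x^mk[x]$. Its root has $n\geq2$ children, and these are leaves
exactly when $m=1$. So the Makar-Limanov invariant is $k$ for $m=1$ and $k[x]$
for $m\geq2$, in agreement with \cite{ML}.
\end{example}

\end{document}
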